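\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\cF}{\mathcal{F}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conj}[theorem]{Conjecture}
\newtheorem{claim}[theorem]{Claim}

\begin{document}

\title{Intersecting families with few intersection sizes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Ray-Chaudhuri--Wilson theorem states that a family $\cF\subseteq[n]^{(k)}$ with $s$ intersection sizes has at most $\binom ns$ members. Heged\H{u}s conjectured that for $n>k^2-k+1$ this can be improved to $\binom{n-t}{s}$, where $t\geq1$ is the smallest of these sizes. We prove the conjectured inequality for $t=1$. More generally, we show that an intersecting family with $s$ intersection sizes has at most $\binom{n-1}{s}$ members whenever $n\geq k(k-s+1)$. For $s=k-1$ this is the Erd\H{o}s--Ko--Rado theorem in its full range. For $t\geq2$ we obtain the bound $\binom{n-1}{s}$ already for $n\geq k^2/t$, but not the stronger bound in the conjecture.
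\end{abstract}

\maketitle

\section{Introduction}

We write $[n]=\{1,\dots,n\}$ and denote the family of all $k$-element subsets of $[n]$ by $[n]^{(k)}$. Given a set $L$ of integers, we call $\cF\subseteq[n]^{(k)}$ \emph{$L$-intersecting} if $|A\cap B|\in L$ for all distinct $A,B\in\cF$. Thus $\cF$ is intersecting in the usual sense exactly when it is $[k-1]$-intersecting.

Two classical theorems bound the size of such families. The first uses only that $0\notin L$, and the second uses only the size of $L$.

\begin{theorem}[\cite{EKR}]\label{thm:EKR}
If $n\geq2k$ and $\cF\subseteq[n]^{(k)}$ is intersecting, then $|\cF|\leq\binom{n-1}{k-1}$.
\end{theorem}

\begin{theorem}[\cite{RW}]\label{thm:RW}
Let $L$ be a set of $s\leq k$ nonnegative integers. If $\cF\subseteq[n]^{(k)}$ is $L$-intersecting, then $|\cF|\leq\binom ns$.
\end{theorem}

It is natural to look for a bound that uses both pieces of information. For $n$ very large in terms of $k$, Deza, Erd\H{o}s and Frankl~\cite{DEF} obtained $|\cF|\leq\prod_{\ell\in L}\frac{n-\ell}{k-\ell}$. Recently, Ago and Katona~\cite{AK} proved this for $L=[s]$ with $2\leq s\leq k-2$ as soon as $n\geq k^{5/2}$. For general $L$ with $t=\min L\geq1$, Heged\H{u}s~\cite{H} showed that $|\cF|\leq\binom{n-t}{s}$ if $n\geq\binom{k^2}{t+1}s+t$. Some lower bound on $n$ is needed, since a projective plane of order $k-1$ has $n=k^2-k+1$ points and equally many lines. Heged\H{u}s conjectured that the bound holds for all larger $n$.

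\begin{conj}[\cite{H}]\label{conj:H}
Let $n>k^2-k+1$, and let $L\subseteq[k-1]$ have size $s$ and minimum $t$. Then every $L$-intersecting family $\cF\subseteq[n]^{(k)}$ satisfies $|\cF|\leq\binom{n-t}{s}$.
\end{conj}

The conjecture in~\cite{H} also asserts that equality forces all members to share $t$ points. This part is false: consider the lines of a projective plane of order $k-1$, with one isolated point added to the ground set. Our first result settles the inequality for $t=1$.

\begin{theorem}\label{thm:main}
Let $n>k^2-k+1$, and let $L\subseteq[k-1]$ have size $s\geq1$. Then every $L$-intersecting family $\cF\subseteq[n]^{(k)}$ satisfies $|\cF|\leq\binom{n-1}{s}$. In particular, Conjecture~\ref{conj:H} holds whenever $1\in L$.
\end{theorem}

By deleting common points, Theorem~\ref{thm:main} also yields the conjectured bound for every family whose members share at least $t-1$ points. We do not prove Conjecture~\ref{conj:H} for the remaining families with $t\geq2$.

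The closest earlier result is due to Barg and Musin~\cite{BM}. When the sum of the elements of $L$ is large enough, they bound $|\cF|$ by
\[
\binom ns-\binom n{s-1}+\binom n{s-2}=\binom{n-1}{s}+\binom{n-1}{s-3}.
\]
This gives the case $s=2$ of Theorem~\ref{thm:main}. The case $s=1$ follows from a theorem of Deza~\cite{D}, and the case $s=k-1$ is Theorem~\ref{thm:EKR}. The new cases are therefore $3\leq s\leq k-2$.

We obtain Theorem~\ref{thm:main} from a result whose range widens as $s$ grows.

\begin{theorem}\label{thm:general}
Let $L\subseteq[k-1]$ have size $s\geq1$ and let $n\geq k(k-s+1)$. Then every $L$-intersecting family $\cF\subseteq[n]^{(k)}$ satisfies $|\cF|\leq\binom{n-1}{s}$.
\end{theorem}

For $s=k-1$ this is precisely Theorem~\ref{thm:EKR}, so both the bound and the range are best possible in that case. For $s=1$ the condition reads $n\geq k^2$, which is within $k$ of the threshold given by projective planes.

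The range also widens as the smallest intersection size grows. The next theorem applies when no intersection is smaller than $k^2/n$, the expected intersection size of two random $k$-sets.

\begin{theorem}\label{thm:t}
Let $L\subseteq[k-1]$ have size $s$ and minimum $t$, and let $tn\geq k^2$. Then every $L$-intersecting family $\cF\subseteq[n]^{(k)}$ satisfies $|\cF|\leq\binom{n-1}{s}$.
\end{theorem}

The hypothesis cannot be relaxed to $tn\geq k^2-1$, as the family $[k+1]^{(k)}$ shows. More generally, the blocks of a symmetric $(n,k,t)$-design violate the conclusion and satisfy $tn=k^2-(k-t)$.

Our proofs count the positive eigenvalues of a matrix in the Johnson scheme. This method for sets with few distances is due to Nozaki~\cite{N} on the sphere, and to Barg and Musin~\cite{BM} and Musin and Nozaki~\cite{MN} in general. Barg and Musin determined the sign of one eigenvalue. We need the sign of every second eigenvalue, for every set $L$. To get it, we reduce to the case in which the sizes missing from $L$ form an interval, and then reduce all the required signs to a single inequality.

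\section{Tools}\label{sec:tools}

For $0\leq c\leq k\leq n$ and a polynomial $f$, put
\[
p_{n,k}(c)=\binom kc\binom{n-k}{k-c}
\qquad\text{and}\qquad
S_{n,k}(f)=\sum_{c=0}^kp_{n,k}(c)f(c).
\]
So $p_{n,k}(c)$ counts the $k$-sets meeting a given $k$-set in exactly $c$ points. For $0\leq c<k$ we have
\begin{equation}\label{eq:ratio}
(c+1)(n-2k+c+1)\,p_{n,k}(c+1)=(k-c)^2\,p_{n,k}(c).
\end{equation}
We also write
\[
f_L(x)=\prod_{\ell\in L}(\ell-x)
\qquad\text{and}\qquad
\nabla f(x)=f(x)-f(x+1).
\]

We use the following standard facts about the Johnson scheme (see, e.g., \cite[Chapter~6]{GM}). The space of real functions on $[n]^{(k)}$ is the orthogonal sum of subspaces $U_j$, for $0\leq j\leq\min\{k,n-k\}$, with
\[
\dim U_j=\binom nj-\binom n{j-1}=\binom{n-1}{j}-\binom{n-1}{j-2}.
\]
Every matrix whose $(A,B)$-entry depends only on $|A\cap B|$ acts on each $U_j$ as a scalar. Moreover, for distinct $x_1,y_1,\dots,x_j,y_j\in[n]$, the space $U_j$ contains the function
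\begin{equation}\label{eq:u}
u(B)=\prod_{i=1}^j\bigl(|B\cap\{x_i\}|-|B\cap\{y_i\}|\bigr).
\end{equation}

Our first lemma is the eigenvalue bound of \cite{BM,MN}, in the form that we need.

\begin{lemma}\label{lem:inertia}
Let $L\subseteq[k-1]$ have size $s\geq1$ and let $n\geq k+s$. Suppose that
\begin{equation}\label{eq:signs}
S_{n-2j,\,k-j}(\nabla^jf_L)\geq0
\qquad\text{whenever $0\leq j<s$ and $s-j$ is odd.}
\end{equation}
Then every $L$-intersecting family $\cF\subseteq[n]^{(k)}$ satisfies $|\cF|\leq\binom{n-1}{s}$.
\end{lemma}

\begin{proof}
Let $M$ be the matrix indexed by $[n]^{(k)}$ with $M(A,B)=(-1)^sf_L(|A\cap B|)$. Its principal submatrix on $\cF$ is the identity matrix multiplied by $\prod_{\ell\in L}(k-\ell)>0$. By interlacing, $M$ has at least $|\cF|$ positive eigenvalues.

Let $\lambda_j$ be the eigenvalue of $M$ on $U_j$. Take $u$ as in~\eqref{eq:u} and a $k$-set $A$ containing every $x_i$ and no $y_i$. Then $u(A)=1$, so $\lambda_j=\sum_BM(A,B)u(B)$. Only those sets $B$ contribute that contain exactly one point of each pair $\{x_i,y_i\}$. If such a set contains $h$ of the points $x_i$ and has $c$ further points in common with $A$, then $u(B)=(-1)^{j-h}$ and $|A\cap B|=c+h$. There are $\binom jhp_{n-2j,k-j}(c)$ sets of this kind. Hence
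\[
\lambda_j=(-1)^s\sum_{c=0}^{k-j}p_{n-2j,k-j}(c)\sum_{h=0}^j(-1)^{j-h}\binom jhf_L(c+h)
=(-1)^{s-j}S_{n-2j,k-j}(\nabla^jf_L).
\]
As $f_L$ has degree $s$, we get $\lambda_j=0$ for $j>s$. By~\eqref{eq:signs}, we have $\lambda_j\leq0$ when $s-j$ is odd and positive. Since $s\leq\min\{k,n-k\}$, the number of positive eigenvalues is at most
\[
\dim U_s+\dim U_{s-2}+\dots=\binom{n-1}{s}.\qedhere
\]
\end{proof}

For integers $r,q\geq0$ with $r+q\leq k-1$, let
\[
B^k_{r,q}(x)=\prod_{i=1}^r(i-x)\prod_{i=1}^q(k-i-x).
\]
This is the polynomial $f_L$ for the set $L$ consisting of the $r$ smallest and the $q$ largest elements of $[k-1]$. The next lemma shows that these sets are the only ones we have to consider. Its first step is the knot insertion argument from the theory of splines~\cite{B}.

\begin{lemma}\label{lem:cone}
Let $L\subseteq[k-1]$ have size $s$ and let $0\leq j\leq s$. Then $\nabla^jf_L$ is a linear combination, with nonnegative coefficients, of the polynomials $B^{k-j}_{r,q}$ with $r+q=s-j$.
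\end{lemma}

\begin{proof}
Suppose first that $j=0$, and put $O=[k-1]\setminus L$. If $O$ is empty or an interval, then $f_L$ is itself one of the polynomials $B^k_{r,q}$. For the other sets we use induction on $\max O-\min O$. Let $a=\min O$ and $b=\max O$, and choose $\ell\in L$ with $a<\ell<b$. The polynomial $\ell-x$ is a convex combination of $a-x$ and $b-x$. Therefore $f_L$ is a convex combination of $f_{L'}$ and $f_{L''}$, where $L'$ and $L''$ arise from $L$ by replacing $\ell$ with $a$ and with $b$, respectively. The complements of $L'$ and $L''$ in $[k-1]$ have smaller diameter than $O$, so the induction hypothesis applies to both.

For $j\geq1$ it now suffices to prove that
\begin{equation}\label{eq:diff}
\nabla B^k_{r,q}=rB^{k-1}_{r-1,q}+qB^{k-1}_{r,q-1},
\end{equation}
where terms with coefficient $0$ are omitted. Write $P_r=\prod_{i=1}^r(i-x)$ and $Q^k_q=\prod_{i=1}^q(k-i-x)$. Then
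\[
\nabla P_r=rP_{r-1},\qquad
\nabla Q^k_q=qQ^{k-1}_{q-1},\qquad
Q^k_q(x+1)=Q^{k-1}_q(x).
\]
So~\eqref{eq:diff} follows from the rule $\nabla(PQ)(x)=\nabla P(x)\,Q(x+1)+P(x)\,\nabla Q(x)$.
\end{proof}

It remains to determine the sign of $S_{n,k}$ on these polynomials. This is the main step of the paper.

\begin{lemma}\label{lem:positive}
Let $s$ be odd with $1\leq s\leq k-1$, and let $n\geq k(k-s+1)$. Then $S_{n,k}(B^k_{r,s-r})\geq0$ for all $0\leq r\leq s$.
\end{lemma}

\begin{proof}
Write $p=p_{n,k}$, $g_r=B^k_{r,s-r}$, $w=k-s$ and $\nu=n-2k$. The hypothesis on $n$ says that
\begin{equation}\label{eq:nu}
\nu\geq k(w-1).
\end{equation}
If $s=1$, then $n\geq k^2$, and so $S_{n,k}(g_0)\geq S_{n,k}(g_1)=\binom nk(1-k^2/n)\geq0$. From now on let $s\geq3$.

Among the integers $0,\dots,k$, the polynomial $g_r$ is nonzero only at $0$, at $k$, and at the $w-1$ points $r+1,\dots,r+w-1$. At the latter points it has sign $(-1)^r$. Since $s$ is odd,
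\[
g_r(0)=r!\,(s-r)!\binom{k-1}{s-r}
\qquad\text{and}\qquad
g_r(k)=-r!\,(s-r)!\binom{k-1}{r}.
\]
Using $p(0)=\binom{n-k}{k}$ and $p(k)=1$, we obtain
\begin{equation}\label{eq:split}
\frac{S_{n,k}(g_r)}{p(0)g_r(0)}=1+(-1)^rT_r-D_r,
\end{equation}
where
\[
T_r=\sum_{c=r+1}^{r+w-1}\frac{p(c)\,|g_r(c)|}{p(0)\,g_r(0)}
\qquad\text{and}\qquad
D_r=\frac{\binom{k-1}{r}}{\binom{k-1}{s-r}\binom{n-k}{k}}.
\]
If $w=1$, then $T_r=0$ and $D_r=1/\binom{n-k}{k}\leq1$, so we are done. We may thus assume that $w\geq2$, and hence that $k\geq5$ and $n\geq3k$. Then
\begin{equation}\label{eq:central}
\binom{n-k}{k}\geq\binom{2k}{k}=\prod_{i=1}^k\frac{k+i}{i}\geq(k+1)2^{k-1},
\end{equation}
which gives $D_r\leq1/k$ for every $r$. In particular,~\eqref{eq:split} is nonnegative for $r=0$.

\begin{claim}\label{cl:first}
We have $T_1+D_1\leq1$.
\end{claim}

\begin{proof}
Put $q=s-1=k-1-w$, so that $2\leq q\leq k-3$. Let
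\[
h(c)=p(c)\prod_{i=1}^q(k-i-c).
\]
Then $h(c)>0$ for $0\leq c\leq w$ and $h(w+1)=0$. With all sums taken over $0\leq c\leq w$, we have
\[
1-T_1=\frac1{h(0)}\sum(1-c)h(c).
\]
By~\eqref{eq:ratio}, every $0\leq c\leq w$ satisfies
\begin{align*}
(c+1)(\nu+c+1)h(c+1)
&=\frac{(k-c)^2(w-c)}{k-1-c}\,h(c)\\
&=\Bigl((w-c)(k+1-c)+1-\frac{q}{k-1-c}\Bigr)h(c).
\end{align*}
Now sum over $c$. The left-hand sides add up to $\sum c(\nu+c)h(c)$, and the terms $\sum c^2h(c)$ on the two sides cancel. Setting $m=w(k+1)+1$, we are left with
\[
(\nu+w+k+1)\sum c\,h(c)=m\sum h(c)-q\sum\frac{h(c)}{k-1-c}.
\]
By~\eqref{eq:nu}, the coefficient on the left is at least $m$. Hence
\[
m\sum(1-c)h(c)\geq\frac{q\,h(0)}{k-1}.
\]
Since $w\leq k-3$, we have $m<k^2$, and so $1-T_1\geq2/k^3$. On the other hand, $\binom{k-1}{q}\geq k-1$. Together with~\eqref{eq:central} and $2^k\geq k^2$, this yields
\[
D_1\leq\frac{1}{(k+1)2^{k-1}}\leq\frac{2}{k^3}.\qedhere
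\]
\end{proof}

\begin{claim}\label{cl:step}
For $1\leq r<s$ we have $T_{r+1}\leq(1-1/k)T_r$.
\end{claim}

\begin{proof}
We compare the two sums term by term. For $0\leq e\leq w-2$, the term of $T_r$ with $c=r+1+e$ equals
\[
\frac{p(c)}{p(0)}\cdot\frac{(c-1)!}{e!}\cdot\frac{(k-1-c)!}{(w-2-e)!}\cdot\frac{(r+w-1)!}{r!\,(k-1)!}.
\]
Keep $e$ fixed and increase $r$, and with it $c$, by one. By~\eqref{eq:ratio}, the term is multiplied by
\begin{equation}\label{eq:factor}
\frac{(k-c)^2}{k-1-c}\cdot\frac{c\,(r+w)}{(c+1)(r+1)}\cdot\frac{1}{\nu+c+1}.
\end{equation}
Here $2\leq c\leq r+w-1\leq k-2$. The first factor in~\eqref{eq:factor} is at most $k-c+2\leq k$. The second is at most $\frac{r+w-1}{r+1}\leq\frac w2$. Finally,~\eqref{eq:nu} and $(w-2)(k-3)\geq0$ give
\[
\nu+c+1\geq k(w-1)+3\geq\tfrac w2(k+3).
\]
Thus~\eqref{eq:factor} is at most $\frac{k}{k+3}\leq1-\frac1k$.
\end{proof}

The two claims show that $T_r\leq1-1/k$ for $2\leq r\leq s$. Consequently $T_r+D_r\leq1$ for every $1\leq r\leq s$, and~\eqref{eq:split} is nonnegative in all cases.
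\end{proof}

\section{Proof of Theorems~\ref{thm:main}, \ref{thm:general} and~\ref{thm:t}}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Since $k-s+1\geq2$, we have $n\geq2k\geq k+s$. So by Lemma~\ref{lem:inertia} it is enough to verify~\eqref{eq:signs}. Let $0\leq j<s$ with $s-j$ odd, and set $n'=n-2j$, $k'=k-j$ and $s'=s-j$. Then $k'-s'=k-s$ and
\[
n'\geq k(k-s+1)-2j\geq k'(k'-s'+1).
\]
By Lemma~\ref{lem:positive}, we have $S_{n',k'}(B^{k'}_{r,q})\geq0$ whenever $r+q=s'$. By Lemma~\ref{lem:cone}, the polynomial $\nabla^jf_L$ is a nonnegative combination of these polynomials $B^{k'}_{r,q}$. Hence $S_{n',k'}(\nabla^jf_L)\geq0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $s\geq2$, then $k(k-s+1)\leq k^2-k<n$ and Theorem~\ref{thm:general} applies. For $s=1$ we use Deza's theorem~\cite{D}: if a family of more than $k^2-k+1$ sets of size $k$ has only one intersection size, then it is a sunflower, that is, all pairwise intersections equal the same set $C$. So either $|\cF|\leq k^2-k+1\leq n-1$, or $\cF$ is a sunflower with $C\neq\emptyset$. In the second case the sets $A\setminus C$ with $A\in\cF$ are nonempty and pairwise disjoint, and again $|\cF|\leq n-1$.
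\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:t}]
Since $t\leq k-s$, we have $n\geq k^2/(k-s)>k+s$. Once more it suffices to verify~\eqref{eq:signs}. This time we work with the polynomials
\[
R_r(x)=\prod_{i=0}^{r-1}(t+i-x),
\]
which satisfy $\nabla R_r=rR_{r-1}$ and, for every real $a$,
\begin{equation}\label{eq:multiply}
(a-x)R_r=R_{r+1}+(a-t-r)R_r.
\end{equation}
The $i$th smallest element of $L$ is at least $t+i-1$. Multiplying the factors of $f_L$ in increasing order and using~\eqref{eq:multiply}, we see that $f_L$ is a nonnegative combination of $R_0,\dots,R_s$. Hence $\nabla^jf_L$ is a nonnegative combination of $R_0,\dots,R_{s-j}$.

\begin{claim}\label{cl:t}
Let $t\leq k'\leq n'$ and $tn'\geq(k')^2$. Then $S_{n',k'}(R_r)\geq0$ for all $0\leq r\leq k'-t$.
\end{claim}

\begin{proof}
To simplify the notation we drop the primes and write $S=S_{n,k}$ and $e_r=S(R_r)$. We have $e_0=\binom nk>0$ and $e_1=\binom nk(t-k^2/n)\geq0$. Now let $1\leq r<k-t$. Multiply~\eqref{eq:ratio} by $R_r(c+1)=R_r(c)-rR_{r-1}(c)$ and sum over $c$. This gives
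\[
S\bigl(x(n-2k+x)R_r\bigr)=S\bigl((k-x)^2(R_r-rR_{r-1})\bigr),
\]
or equivalently
\[
S\bigl((k^2-nx)R_r\bigr)=r\,S\bigl((k-x)^2R_{r-1}\bigr).
\]
Put $b=k-t-r+1\geq1$. By~\eqref{eq:multiply},
\begin{align*}
(k^2-nx)R_r&=nR_{r+1}+\bigl(k^2-n(t+r)\bigr)R_r,\\
(k-x)^2R_{r-1}&=R_{r+1}+(2b-1)R_r+b^2R_{r-1}.
\end{align*}
It follows that
\[
(n-r)e_{r+1}=\bigl(n(t+r)-k^2+r(2b-1)\bigr)e_r+rb^2e_{r-1}.
\]
Both coefficients on the right are nonnegative and $n-r>0$, so the claim follows by induction on $r$.
\end{proof}

Let $0\leq j<s$, and set $n'=n-2j$ and $k'=k-j$. Then $t\leq k'\leq n'$ and $s-j\leq k'-t$. Moreover,
\[
tn'-(k')^2\geq k^2-2tj-(k-j)^2=j(2k-2t-j)\geq0.
\]
So Claim~\ref{cl:t} applies to each of $R_0,\dots,R_{s-j}$ and yields $S_{n',k'}(\nabla^jf_L)\geq0$. This verifies~\eqref{eq:signs}, and Lemma~\ref{lem:inertia} completes the proof.
\end{proof}

\end{document}
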